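\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Mutation and perturbed Khovanov-Rozansky homology]{Conway mutation and a perturbation of Khovanov-Rozansky homology}
\author{Claude}
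\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\geq 3$ the concordance homomorphism obtained by perturbing reduced $sl(n)$ homology with the polynomial $x^n-x$ is unchanged by Conway mutation. When $n\equiv 1 \pmod 4$ we show that the whole perturbed complex is unchanged up to homotopy. It follows that every page of Rasmussen's spectral sequence from HOMFLY-PT homology to $sl(1)$ homology is mutation invariant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A Conway mutation cuts a knot along a sphere meeting it in four points, rotates one side through $\pi$, and glues it back. The $sl(n)$ polynomials cannot see this operation. Smooth concordance can: the Conway knot is a mutant of a slice knot but is not itself slice \cite{Pi}.

Perturbing a knot homology yields a spectral sequence, and the class which survives yields a concordance invariant. These objects lie between the polynomials and the concordance class, so one would like to know whether they detect mutation.

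\subsection{Khovanov homology and mutation}

With $\Z/2\Z$ coefficients the Khovanov homology of a knot is mutation invariant, by work of Bloom \cite{Bl} and Wehrli \cite{We}. In other characteristics there are signs to contend with. Kotelskiy, Watson and Zibrowius dealt with them by representing the complex of a four-ended tangle by immersed curves.

\begin{theorem}[Kotelskiy-Watson-Zibrowius \cite{KWZ1,KWZ3}]
\label{kwz}
Over any field, mutant knots have the same Rasmussen invariant and the same reduced Khovanov homology.
\end{theorem}

\subsection{Khovanov-Rozansky homology and its perturbations}

We work over $\C$ throughout. The $sl(n)$ homology of \cite{KR1} is built from the polynomial $x^n$, and Gornik \cite{G} perturbed this to $x^n-1$. Lobb \cite{Lo} noticed that Gornik's polynomial keeps a symmetry under roots of unity, so that a cyclic grading survives the perturbation. Combining this grading with the action of the homology of the unknot, he obtained a concordance homomorphism $s_n$. Lewark and Lobb \cite{LL} later attached a concordance homomorphism to any monic polynomial with distinct roots and a choice of root, and showed that these choices matter.

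We shall use the polynomial $x^n+cx$, with $c$ a variable of degree $2n-2$, and reduce at the root $0$. This gives a complex $\ol{C}_n(K)$ of graded free $\C[c]$-modules whose homotopy type is an invariant of the knot $K$ \cite{Kr}. At $c=0$ it computes reduced $sl(n)$ homology, and for $n=2$ it is Bar-Natan's reduced complex. Its homology has rank one over $\C[c]$, and we write $\ol{s}_n(K)$ for the quantum degree of a generator modulo torsion. Up to normalization, $\ol{s}_n$ is the homomorphism of \cite{LL} belonging to $x^n-x$ and the root $0$.

Call a mutation \emph{positive} if it preserves the orientations of both tangles. One of the three mutations along a given sphere is positive.

\begin{theorem}[Jaeger \cite{J}]
\label{jaeger}
Positive mutation preserves the reduced $sl(n)$ homology of a knot when $n$ is odd. It also preserves HOMFLY-PT homology.
\end{theorem}

\noindent Jaeger left the perturbed theories open. He expected, for odd $n$, that positive mutation should preserve the generalized Rasmussen invariants, at least for some choice of polynomial. He also expected, for odd $n$, invariance of Rasmussen's spectral sequence \cite{Ras} from HOMFLY-PT homology to $sl(n)$ homology.

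\subsection{New results}

We first settle the question about concordance invariants for the reduced invariant of $x^n-x$. No restriction is needed on the parity of $n$ or on the type of mutation.

\begin{theorem}
\label{main1}
If $K$ and $K'$ are mutant knots then $\ol{s}_n(K)=\ol{s}_n(K')$ for every $n\geq 3$.
\end{theorem}

\noindent The case $n=2$ is part of Theorem \ref{kwz}. For infinitely many $n$ we can control the torsion as well, which records the length and position of every differential in the associated spectral sequence.

\begin{theorem}
\label{main2}
If $K$ and $K'$ are mutant knots and $n\geq 5$ satisfies $n\equiv 1\pmod 4$, then $\ol{C}_n(K)$ and $\ol{C}_n(K')$ are homotopy equivalent as complexes of graded $\C[c]$-modules.
\end{theorem}

Letting $n$ grow, we confirm Jaeger's second expectation for $sl(1)$, again for all mutations.

\begin{corollary}
\label{maincor}
Let $E_k(1)$ be Rasmussen's spectral sequence from reduced HOMFLY-PT homology to $\C$. For mutant knots, the triply graded pages $E_k(1)$ are isomorphic for all $k\geq 1$, as are their differentials.
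\end{corollary}

The starting point is Lobb's idea of exploiting the symmetry that a perturbation leaves behind. The polynomial $x^n+cx$ is symmetric under the $(n-1)$st roots of unity, and the congruence in Theorem \ref{main2} says that $\sqrt{-1}$ is one of them. On a Conway sphere there is more symmetry, because the perturbed potential becomes a monomial $pqr$. Mutation changes the signs of $p$ and $q$. We use the module structure to decide which summands of a tangle complex are unaffected by rescaling these variables, and show that the other summands do no harm.

Several further ingredients come from elsewhere. The reduction to two basic factorizations, and the use of the grading to absorb signs, are Jaeger's. The algebra $\B$ below is, with a different grading, the one used for $n=2$ in \cite{KWZ1}. The operator $\delta$ is a tangle version of Rasmussen's $d_{-1}$, which was exploited for $n=2$ in \cite{Ba,KWZ2}. The homotopies of Lemma \ref{homotopies} are modelled on those of \cite{GHM}.

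Our method needs the reduced theory of this particular polynomial. It does not treat Rasmussen's spectral sequences to $sl(n)$ homology for $n\geq 2$, and it leaves the following open.

\begin{question}
Is Lobb's $s_n$ mutation invariant for $n\geq 3$? Does Theorem \ref{main2} hold for every $n$?
\end{question}

\section{Proofs of results}

Fix $n\geq 3$ and the potential
\[ f(x)=\frac{x^{n+1}}{n+1}+\frac{cx^2}{2}, \qquad \deg x=2. \]
We use the edge ring form of the Khovanov-Rozansky complex \cite[Section 2]{Ras}, with coefficients in $\C[c]$. Brackets denote supercommutators. For a polynomial $F$ we write $F[X,X']$ for the divided difference $(F(X)-F(X'))/(X-X')$.

Consider a connected tangle diagram with incoming ends $x_1,x_2$ and outgoing ends $y_1,y_2$. Its boundary ring is
\[ \wt{R}=\C[c,x_1,x_2,y_1,y_2]/(y_1+y_2-x_1-x_2). \]
Put $p=y_1-x_1$, $q=y_1-x_2$ and $e=x_1+x_2$. The potential of the tangle factors as
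\[ W=f(y_1)+f(y_2)-f(x_1)-f(x_2)=pqr, \qquad r=c+w(p,q,e), \]
with $w$ homogeneous. Hence $\wt{R}=\C[p,q,r,e]$. Differentiating in $y_1$ shows that
\begin{equation}
\label{congruence}
r\equiv f'[x_1,x_2] \quad \text{modulo $p$, and also modulo $q$.}
\end{equation}

Write $(u;v)$ for the factorization with even generator $1$, odd generator $\eta$, and differential $\eta\mapsto u$, $1\mapsto v\eta$. The two resolutions of a crossing are
\[ I=(p;qr), \qquad B=(pq;r). \]
There are maps $\chi_0:I\to B$ and $\chi_1:B\to I$, given on the basis $1,\eta$ by the diagonal matrices $(q,1)$ and $(1,q)$. Both composites equal $q$, and we shift gradings so that each $\chi_i$ has degree $1$. A crossing is the two-term complex given by $\chi_0$ or $\chi_1$, according to its sign. The complex $M(T)$ of a diagram $T$ is the tensor product of these over the edge ring. We write its total differential as $D=D_0+d$, where $D_0$ is the differential of the factorizations.

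Since $p,q,r$ are pairwise coprime, all morphisms up to homotopy among $I$ and $B$ are even. We have
\[ \End(I)=\wt{R}/(p,qr), \qquad \End(B)=\wt{R}/(pq,r), \]
and the other two morphism spaces are free over $\wt{R}/(p,r)$ on $\chi_0$ and $\chi_1$.

\begin{definition}
Let $R=\wt{R}/(e)=\C[p,q,r]$, and let $\B$ be the algebra of morphisms up to homotopy of $I\oplus B$ over $R$. A \emph{$\B$-complex} is a bounded complex of finite sums of grading shifts of $I$ and $B$, with differential of degree $0$ having entries in $\B$. We write $\Ext(N,C)$ for the bigraded homology of $\Hom(N,C)$. Finally, put
\[ a=r+p^{n-1}+q^{n-1}. \]
\end{definition}

The algebra $\B$ has a basis consisting of $1_I$, $1_B$, the positive powers of $p1_B$ and of $r1_I$, and the alternating words in $\chi_0,\chi_1$. In particular $pq=qr=rp=0$ in $\B$, and $\B$ is finite and free over $\C[a]$. The chain maps of bidegree $(0,0)$ from a $\B$-complex to itself form a finite-dimensional algebra. So homotopy idempotents lift to idempotent chain maps and split, and the Krull-Schmidt theorem holds.

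For $(\lambda,\mu,\nu)\in(\C^*)^3$ there is an automorphism of $\B$ given by
\[ p\mapsto\lambda p,\qquad \chi_0\mapsto\mu\chi_0,\qquad \chi_1\mapsto\chi_1,\qquad r\mapsto\nu r. \]
It sends $q$ to $\mu q$. Applying it to the differential of a $\B$-complex $N$ gives the \emph{twist} $N^{(\lambda,\mu,\nu)}$. We write $\Delta_p,\Delta_q,\Delta_r$ for the derivations generating the three factors of this torus. Rescaling each summand of $N$ according to its grading shift shows that
\begin{equation}
\label{cyclic}
N^{(\xi,\xi,\xi^{n-1})}\cong N \qquad\text{for all } \xi\in\C^*.
\end{equation}
When $\xi^{n-1}=1$ the variable $r$ is fixed, and \eqref{cyclic} is the counterpart of Lobb's cyclic grading.

Now let $K=T\cup T'$ be a knot cut along a Conway sphere, where $T'$ is the tangle to be mutated. A half twist of the sphere only permutes the three mutations. So we may assume that $T$ runs from $x_1$ to $y_1$ and from $x_2$ to $y_2$, while $T'$ runs from $y_1$ to $x_2$ and from $y_2$ to $x_1$. We may also take both diagrams to be connected partial closures of braids \cite[Section 3]{J}. The mutants are oriented by $T$.

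\begin{lemma}
\label{twostrand}
After one overall shift of parity, every resolution of $T$ is homotopy equivalent over $\wt{R}$ to a finite sum of grading shifts of $I$ and $B$. The same holds for $T'$, with the duals of $I$ and $B$.
\end{lemma}

\begin{proof}
At $c=0$ this is the reduction of \cite[Section 5]{J}. The MOY relations remove the closed strands one at a time, and each removal shifts the parity once.

Let $M_\Gamma$ be a resolution and let $P$ be the corresponding sum over $\wt{R}$. The complex $\Hom(P,M_\Gamma)/c$ has only even homology. By the graded Nakayama lemma $\Hom(P,M_\Gamma)$ has no odd homology, so the equivalence at $c=0$ lifts to a map $P\to M_\Gamma$. This map induces an isomorphism on homology modulo the maximal ideal, and is therefore a homotopy equivalence \cite{KR1,Kr}.
\end{proof}

Setting $e=0$, we obtain a $\B$-complex $C_T$ from $T$. From $T'$ we obtain, after dualizing, a $\B$-complex $N$.

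\begin{lemma}
\label{homotopies}
There is an operator $h$ on $M(T)$, of homological degree $-1$, such that $[D,h]=p$ and $rh$ is null-homotopic on $C_T$. The complex $N$ has the following property.
\begin{equation}
\label{star}
\text{There is a $g$ with $[d,g]=q$ and with $rg$ null-homotopic.}
\end{equation}
These homotopies exist before setting $e=0$.
\end{lemma}

\begin{proof}
At a crossing, with local variables $p_\times,q_\times,r_\times$, let $h_\times$ be the map $\chi_i$ running against the differential. Then $[D,h_\times]=q_\times$, and the $h_\times$ anticommute and square to zero. Since $p$ is null-homotopic on $I$ and $r$ is null-homotopic on $B$, both $p_\times h_\times$ and $r_\times h_\times$ vanish in the homotopy category of factorizations. For the rest of the proof we work with complexes in that category.

The two strands through a crossing change their variables by $q_\times$ and $-q_\times$. So along a strand with successive variables $X_0,\dots,X_k$ we have operators $\zeta_j=\pm h_\times$ with $[D,\zeta_j]=X_j-X_{j-1}$. Put $\zeta=\sum_j\zeta_j$. For any polynomial $F$,
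\begin{equation}
\label{koszul}
\sum_j F[X_{j-1},X_j]\,\zeta_j\simeq F[X_0,X_k]\,\zeta .
\end{equation}
Indeed, with the $X_j$ regarded as independent, the difference is a $1$-cycle in the Koszul complex of the regular sequence $X_j-X_{j-1}$, and so is a boundary.

Let $h$ be the operator $\zeta$ of the strand from $x_1$ to $y_1$. That of the other strand of $T$ is $-h$. Add the two instances of \eqref{koszul} with $F=x^2$. Each crossing contributes $2p_\times h_\times=0$ on the left, and the right side is $2qh$. Hence $qh\simeq 0$.

Next take $F=f'$ on the first strand alone. By \eqref{congruence}, each coefficient on the left is congruent to $r_\times$ modulo $p_\times$. So $f'[x_1,y_1]h\simeq0$. Since $f'[x_1,y_1]\equiv r$ modulo $q$, we get $rh\simeq 0$.

For $T'$, use the strand from $y_1$ to $x_2$, for which $[d,\zeta]=-q$. The same two steps give $p\zeta\simeq0$ and $f'[y_1,x_2]\zeta\simeq0$. Here $f'[y_1,x_2]\equiv r$ modulo $p$, so $r\zeta\simeq 0$. Dualizing gives \eqref{star}.
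\end{proof}

We can now translate mutation into algebra.

\begin{proposition}
\label{pairing}
Up to an overall grading shift, the homology of $\ol{C}_n(K)$ is isomorphic to $\Ext(N,C_T)$ as a bigraded module, with $c$ acting as $a$. The same holds for the three mutants of $K$, with the same shift and with $N$ replaced by
\[ N^{(-1,-1,1)},\qquad N^{(-1,1,1)},\qquad N^{(1,-1,1)}. \]
\end{proposition}

\begin{proof}
Let $\wt{V}$ be the $D_0$-homology of $M(T)\otimes_{\wt{R}}M(T')$, with the differential induced by $d$. By Lemma \ref{twostrand}, its terms are sums of the morphism spaces among $I$ and $B$. On these, $x_1$ and $e$ are non-zero-divisors. So $\wt{V}/x_1=\ol{C}_n(K)$ and $\wt{V}/e=\Hom(N,C_T)$, and these are quasi-isomorphic to the cones of $x_1$ and of $e$.

By Lemma \ref{homotopies}, $p$ and $q$ are $\wt{R}$-linearly null-homotopic on $\wt{V}$. Since $2x_1-e=q-p$, the two cones are isomorphic. The first claim follows because $c\equiv a$ modulo $(p,q,e)$.

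The three rotations permute the ends of $T'$ so that $e$ and $r$ are fixed and $(p,q)$ becomes $(\epsilon_1p,\epsilon_2q)$. Here $(\epsilon_1,\epsilon_2)$ is $(-1,-1)$, $(-1,1)$ or $(1,-1)$, and in the last two cases the orientation of $T'$ is reversed. The new diagram has the same crossings with the same signs, so the overall shift is unchanged. At every crossing the four labels are permuted in the same way as the four ends. Rescaling basis vectors shows that the new complex at a crossing is isomorphic to the old one with $D_0$ multiplied by $\sqrt{\epsilon_1\epsilon_2}$.

So the new $M(T')$ is the old one with $D_0$ rescaled by this factor and with $\wt{R}$ acting through the permutation. This operation is a functor which fixes the two basic factorizations up to isomorphism. It therefore induces an automorphism of $\B$, which multiplies $p,q,r$ by $\epsilon_1,\epsilon_2,1$. For degree reasons it multiplies each $\chi_i$ by a scalar. After rescaling $B$, it is the automorphism $(\epsilon_1,\epsilon_2,1)$.
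\end{proof}

Our next task is to find out when a twist changes a complex. We begin with a duality for $\B$-complexes. Define three homomorphisms, the \emph{faces} of $\B$:
\[ \B\to\C[p],\qquad \B\to{\rm Mat}_2(\C[q]),\qquad \B\to\C[r]. \]
The first is the quotient by $1_I$ and the third is the quotient by $1_B$. The second kills $p$ and $r$, and sends $1_I,1_B,\chi_1,\chi_0$ to the matrix units $E_{11},E_{22},E_{12},qE_{21}$. Together they identify
\[ \B[a^{-1}]=\C[p^{\pm1}]\times{\rm Mat}_2(\C[q^{\pm1}])\times\C[r^{\pm1}]. \]
Writing $\ct$ for the constant term, define a trace on this algebra by
\[ \tau(b)=\ct(b_p)-\ct({\rm tr}\,b_q)+\ct(b_r). \]
The form $\tau(bb')$ is non-degenerate. The subalgebra $\B$ contains everything of positive degree, nothing of negative degree, and a half-dimensional isotropic subspace in degree $0$. Hence $\tau$ vanishes on $\B$ and identifies $\B[a^{-1}]/\B$ with the graded dual of $\B$.

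\begin{definition}
A $\B$-complex $C$ is \emph{torsion} if $C[a^{-1}]$ is contractible, or equivalently if some power of $a$ is null-homotopic on $C$. In this case choose $s$ over $\B[a^{-1}]$ with $[d,s]=1$, and define
\[ \Tr:\Ext^1(C,C)\to\C,\qquad \Tr(\phi)=\tau(\str(\phi s)). \]
\end{definition}

\noindent Two choices of $s$ differ by a boundary, and $\tau$ vanishes on $\B$, so $\Tr$ is well defined. A twist of a torsion complex is torsion. If $\Delta$ is a linear combination of $\Delta_p,\Delta_q,\Delta_r$, then differentiating $d^2=0$ shows that $\Delta(d)$ is a cycle.

\begin{lemma}
\label{trace}
Let $C$ be torsion and let $N'$ be any $\B$-complex.
\begin{enumerate}
\item $\Tr$ is graded symmetric, and $(\alpha,\beta)\mapsto\Tr(\alpha\beta)$ is a perfect graded pairing of $\Ext^i(N',C)$ with $\Ext^{1-i}(C,N')$.
\item If $\phi\in\Ext^0(C,C)$ is nilpotent then $\Tr(\Delta(d)\phi)=0$.
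\item Suppose that $\Tr(\Delta(d)\epsilon)=0$ for every homotopy idempotent $\epsilon$ of $C$ which factors through a shift of $N'$. Then composition with $\Delta(d)$ is zero on $\Ext(N',C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\psi$ is a cycle then $[\psi,s]$ is a cycle in the acyclic complex $\Hom(C,C)[a^{-1}]$, and so is a boundary. This gives the symmetry. The complex $\Hom(C,N')[a^{-1}]$ is also acyclic. So $\beta\mapsto\beta s$ identifies $\Ext^{1-i}(C,N')$ with the homology in degree $-i$ of
\[ \Hom(C,N')[a^{-1}]/\Hom(C,N'), \]
which is the graded dual of $\Hom(N',C)$.

(2) We may take $\Delta=\Delta_z$, where $z$ is one of $p,q,r$. The face $z$ turns $C$ into a complex $C_z$ of free $\C[z]$-modules with torsion homology. On this face $\Delta_z$ acts as $z\,\partial/\partial z$, and $\Delta_z(d)$ vanishes on the other two faces. Hence
\[ \Tr(\Delta_z(d)\phi)=\pm\Res\,\str\Big(\frac{\partial d}{\partial z}\,\phi\, s\Big)\,dz, \]
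computed on $C_z$. A change of basis over $\C[z]$ alters $\partial d/\partial z$ by the boundary of a polynomial matrix, which does not affect the residue. So we may assume that $C_z$ is a sum of complexes $\C[z]\xrightarrow{z^l}\C[z]$, with $s=z^{-l}$ on each. If the diagonal block of $\phi$ on such a summand is $\lambda(z)$, then it contributes $\pm l\lambda(0)$. The total is, up to sign, the supertrace of $\phi$ on $H(C_z)$. This vanishes when $\phi$ is nilpotent.

(3) By (1) it is enough to show that $\Tr(\Delta(d)\alpha\beta)=0$ whenever $\alpha:N'\to C$ and $\beta:C\to N'$ have opposite bidegrees. The Jordan decomposition writes $\alpha\beta$ as a nilpotent element plus a linear combination of idempotents which are multiples of $\alpha\beta$. Now apply (2) and the hypothesis.
\end{proof}

The following could also be read off from the classification of such complexes into strings and bands \cite{BD}. The lemma gives a direct proof.

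\begin{proposition}
\label{rigid}
If a $\B$-complex $N_0$ has no non-contractible torsion summand, then it is isomorphic to all of its twists.
\end{proposition}

\begin{proof}
Let $C$ be the cone of $a^m$ on $N_0$ and let $\iota:N_0\to C$ be the inclusion. The image of an idempotent of $C$ which factors through a shift of $N_0$ is a torsion summand of that shift. So the idempotent is zero. By Lemma \ref{trace}(3),
\[ \iota\,\Delta(d_{N_0})=\Delta(d_C)\,\iota\simeq0. \]
Thus the class of $\Delta(d_{N_0})$ in $\Ext^1(N_0,N_0)$ is divisible by $a^m$ for all $m$. Quantum degrees are bounded below, so the class is zero.

Write $\Delta(d)=[d,\phi]$ with $\phi$ of bidegree $(0,0)$, and let $d_t,\phi_t$ be the images of $d,\phi$ under $\exp(t\Delta)$. Then $\dot d_t=[d_t,\phi_t]$. Solve $\dot G_t=-\phi_tG_t$ with $G_0=1$ in the finite-dimensional algebra of endomorphisms of bidegree $(0,0)$. Then $G_t$ is invertible, and $G_tdG_t^{-1}$ satisfies the same linear differential equation as $d_t$. Hence $d_t=G_tdG_t^{-1}$.
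\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $N=N_0\oplus N_1$, with $N_1$ torsion and $N_0$ as in Proposition \ref{rigid}. Any twist of $N$ is the sum of $N_0$ and a torsion complex. A torsion complex contributes only $\C[a]$-torsion to $\Ext(-,C_T)$. So by Proposition \ref{pairing}, the homology modulo torsion of $\ol{C}_n$ is that of $\Hom(N_0,C_T)$, both for $K$ and for its mutants.
\end{proof}

For Theorem \ref{main2} we must also handle the torsion summands, and here we need more of $M(T)$ than is recorded by $C_T$. From now on we put
\[ \Delta=\Delta_p-\Delta_q, \]
which generates the twists $(\lambda,\lambda^{-1},1)$. These preserve $W$. We fix $m\geq 1$ and let $C$ be the cone of $a^m$ on $C_T$.

Start with the cone of $a^m$ on $M(T)/e$, and cancel the contractible summands of the resolutions by the homological perturbation lemma. The result is a factorization $(M,D)$ of $W$, of finite rank over $R$, with
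\[ D=D_0+D_1+D_2+\cdots. \]
Here $D_j$ raises homological degree by $j$, the factorization $(M,D_0)$ is the sum of the copies of $I$ and $B$ in $C$, and $D_1$ represents the differential of $C$. The copies in homological degree $i$ have their parity shifted by $i$.

Let $F^j$ consist of the endomorphisms of $M$ which raise homological degree by at least $j$. The equivalence given by the perturbation lemma is filtered. So there are $h,k\in F^{-1}$ with
\[ [D,h]=p,\qquad [D,k]=a^m, \]
where $h$ comes from Lemma \ref{homotopies} and $k$ comes from the cone.

Consider the spectral sequence of the filtered algebra $\End(M)$. Its first page is $\Hom(C,C)$, and the part in filtration $j$ has parity $j$. So the second differential vanishes, and the third is a derivation
\[ \delta:\Ext^j(C,C)\to\Ext^{j+3}(C,C). \]

\begin{lemma}
\label{kl}
We have $\Tr(\delta y)=0$ for all $y\in\Ext^{-2}(C,C)$.
\end{lemma}

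\begin{proof}
We use the residue formula of Kapustin and Li \cite{KL}. Let $\partial_1,\partial_2$ be the derivatives in $p,q$ for the coordinates $(p,q,a)$. At $a=0$ the potential is a square-free binary form, so $\partial_1W,\partial_2W,a^m$ is a system of parameters. For $\phi\in\End(M)$ put
\[ \kappa(\phi)=\Res\left[\frac{\str(\phi\,k\,\partial_1D\,\partial_2D)\;dp\,dq\,dr}{\partial_1W,\ \partial_2W,\ a^m}\right]. \]
Since $[D,\partial_iD]=\partial_iW$ and $[D,k]=a^m$, the functional $\kappa$ vanishes on boundaries. Now $\delta y$ is the leading term of a boundary lying in $F^1$. So it is enough to show that $\kappa(\phi)$ is $\pm\Tr$ of the leading term of $\phi$, for every odd cycle $\phi\in F^1$.

For such $\phi$ only the leading terms of $\phi$, $k$ and $D$ enter the supertrace. Each summand $(u;v)$ of $(M,D_0)$ contributes through the corresponding diagonal entry $b\in R$ of $\phi k$. On this summand $\str(\partial_1D_0\,\partial_2D_0)$ is, up to the sign of the summand, the Jacobian determinant of $u,v$. Up to a fixed sign this is also the determinant of the matrix expressing $\partial_1(uv),\partial_2(uv)$ in terms of $u,v$. By the transformation law for residues, the contribution is
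\[ \pm\Res\left[\frac{b\;dp\,dq\,dr}{u,\ v,\ a^m}\right]. \]
We evaluate this on the two branches of the node $u=v=0$. For $(p;qr)$ it is $\ct((b/a^m)_r)-\ct((b/a^m)_q)$, and for $(pq;r)$ it is $\ct((b/a^m)_p)-\ct((b/a^m)_q)$. In both cases it equals $\tau(b/a^m)$. Taking $s=k/a^m$ in the definition of $\Tr$ completes the proof.
\end{proof}

\begin{proposition}
\label{key}
If a $\B$-complex $N'$ satisfies \eqref{star}, then composition with $\Delta(d_C)$ is zero on $\Ext(N',C)$.
\end{proposition}

\begin{proof}
We first express $\Delta(d)$ in terms of $\delta$. Take derivatives in the coordinates $(p,q,r)$, so that $[D,\partial_pD]=qr$ and $[D,\partial_qD]=pr$. Then $rh-\partial_qD$ is a cycle in $F^{-1}$, and its leading term is null-homotopic on $C$ by Lemma \ref{homotopies}. The first page has no odd part in filtration $0$. So there are $\omega\in F^{-2}$ and a cycle $\theta\in F^1$ with
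\[ rh-\partial_qD=[D,\omega]+\theta. \]
It follows that
\[ [D,\;q\omega-(\partial_pD)h]=p\,\partial_pD-q\,\partial_qD-q\theta. \]

Let $\Lambda$ be the projection onto the generators $\eta$ of the copies of $I$. Then $(p\partial_p-q\partial_q)D_0=[D_0,\Lambda]$. The derivation $p\partial_p-q\partial_q+[\Lambda,-]$ kills $\chi_1$ and sends $\chi_0$ to $-\chi_0$, so it induces $\Delta$ on $\B$. Therefore the boundary of $q\omega-(\partial_pD)h-\Lambda$ lies in $F^1$ and has leading term $\Delta(d)-q\theta$. From here on $h,\omega,\theta$ denote the leading terms, which are operators on $C$ with $[d,h]=p$ and $[d,\omega]=rh$. We have shown that
\begin{equation}
\label{identity}
\Delta(d)=\delta Y+q\theta \quad\text{in }\Ext^1(C,C),\qquad\text{where } Y=q\omega .
\end{equation}

We now check the hypothesis of Lemma \ref{trace}(3). Let $\epsilon$ be an idempotent which factors through a shift of $N'$, and put $\epsilon'=1-\epsilon$. Split $C=X\oplus X'$ accordingly. Then $X$ is a homotopy retract of a shift of $N'$, say by maps $\iota,\pi$ with $\pi\iota=1-[d,H]$. Because $qr=0$, the operator $\pi g\iota+qH$ shows that $X$ satisfies \eqref{star}. We call this operator $g$ again.

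We claim that $\epsilon'Y\epsilon=\epsilon Y\epsilon'=0$ in $\Ext(C,C)$. Let $h^o,\omega^o$ be the components of $h,\omega$ from $X$ to $X'$. Since $[d,h]$ is diagonal, $h^o$ is a cycle. We have
\[ [d,\omega^og]=h^o\,(rg)+q\omega^o. \]
The first term on the right is a cycle times a boundary, so $q\omega^o$ is a boundary. For the component from $X'$ to $X$, use $g\omega^o$ in the same way. This proves the claim.

Since $q\epsilon=0$ in $\Ext(C,C)$, equation \eqref{identity} and Lemma \ref{kl} give
\[ \Tr(\epsilon\,\Delta(d))=\Tr(\epsilon\,\delta Y)=-\Tr((\delta\epsilon)\,Y). \]
Applying $\delta$ to $\epsilon^2=\epsilon$ shows that $\delta\epsilon=\epsilon(\delta\epsilon)\epsilon'+\epsilon'(\delta\epsilon)\epsilon$. By the symmetry of $\Tr$, only $\epsilon'Y\epsilon$ and $\epsilon Y\epsilon'$ contribute to the last trace. So it vanishes.
\end{proof}

This is a statement about first derivatives. Because it holds for every $N'$ satisfying \eqref{star}, we can integrate it.

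\begin{proposition}
\label{constant}
Up to isomorphism, the bigraded $\C[a]$-module $\Ext(N^{(\lambda,\lambda^{-1},1)},C_T)$ does not depend on $\lambda\in\C^*$.
\end{proposition}

\begin{proof}
Let $N_t$ be $N$ with the differential $d_t=\exp(t\Delta)(d)$. In a fixed quantum degree, $\Hom(N_t,C)$ is a finite-dimensional complex depending holomorphically on $t$. Suppose that the dimension of its homology jumps at $t_0$. Over the ring $\mathcal{O}$ of germs at $t_0$, the complex then has a summand
\[ \mathcal{O}\xrightarrow{(t-t_0)^l}\mathcal{O},\qquad l\geq1. \]
Put $A=\mathcal{O}/(t-t_0)^l$. The $t$-derivative of the differential is a chain map whose homotopy class does not depend on the basis. On this summand it is $l(t-t_0)^{l-1}$. So it acts non-trivially on the homology of $\Hom(N_t,C)\otimes_{\mathcal{O}}A$.

This last complex is $\Hom(N',C)$, where $N'$ is the $\B$-complex $N\otimes_\C A^*$ with differential $d_t$. The homotopy $\exp(t)\exp(t\Delta)(g)$ shows that $N'$ satisfies \eqref{star}. The $t$-derivative acts by $\alpha\mapsto\pm\alpha\,\Delta(d_{N'})$. For a cycle $\alpha$, applying $\Delta$ to the equation $[d,\alpha]=0$ shows that this is homologous to $\pm\Delta(d_C)\,\alpha$. It is zero in homology by Proposition \ref{key}, a contradiction.

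Hence, for every $m$, the bigraded dimension of the homology of $\Hom(N_t,C_T)/a^m$ is independent of $t$. The complex $\Hom(N_t,C_T)$ is a finite sum of shifts of $\C[a]$ and of complexes $\C[a]\xrightarrow{a^l}\C[a]$. Comparing these dimensions for $m=1$ and $m=l+1$ determines the summands of length $l\geq 1$, once the shorter ones are known. The free summands are then determined by the case $m=1$.
\end{proof}

Theorem \ref{main2} now follows from the cyclic symmetry.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $i=\sqrt{-1}$. Since $n\equiv1\pmod 4$ we have $i^{n-1}=1$. So by \eqref{cyclic} the twist $(i,i,1)$ does not change the isomorphism type of any $\B$-complex. The three twists of Proposition \ref{pairing} are
\[ (-1,-1,1),\qquad (i,i,1)\cdot(i,-i,1),\qquad (i,i,1)\cdot(-i,i,1). \]
Each therefore has the same effect as a twist of the form $(\lambda,\lambda^{-1},1)$. By Proposition \ref{constant}, the homologies of $\ol{C}_n(K)$ and $\ol{C}_n(K')$ are isomorphic bigraded modules. A bounded complex of finitely generated graded free $\C[c]$-modules is determined up to homotopy by its homology.
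\end{proof}

It remains to pass to large $n$.

\begin{proof}[Proof of Corollary \ref{maincor}]
Take a braid diagram of $K$, and let $H^+$ be the $d_+$-homology of its reduced complex, in the notation of \cite{Ras}. It carries the differential $d_v^*$, whose homology is the finite-dimensional HOMFLY-PT homology $\ol{H}(K)$. It also carries the differentials $\partial_j$ induced by $d_-$ for the potentials $x^{j+1}/(j+1)$. The spectral sequence $E_k(1)$ is that of the double complex $(H^+,d_v^*,\partial_1)$.

Rasmussen shows that the $\partial_n$-homology of $H^+$ lies in a single horizontal degree, where it agrees with the $d_{tot}$-homology \cite[Section 5]{Ras}. By the graded Nakayama lemma the same holds for $\partial_n+c\,\partial_1$ on $H^+[c]$. So $\ol{C}_n(K)$ is homotopy equivalent to
\[ (H^+[c],\;d_v^*+\partial_n+c\,\partial_1). \]

Transfer this differential to $\ol{H}(K)[c]$ by the perturbation lemma. The map $\partial_j$ raises the $q$-grading of $H^+$ by $2j$, and the other maps involved preserve it. For large $n$, every term containing $\partial_n$ therefore vanishes. What is left is a triply graded complex, independent of $n$, whose summands $\C[c]\xrightarrow{c^k}\C[c]$ correspond to the non-zero components of the differential on $E_k(1)$.

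The complex $\ol{C}_n(K)$ is obtained from this one by collapsing three gradings to two. For large $n$ the collapse is injective on the union of the supports of $\ol{H}(K)$ and $\ol{H}(K')$ \cite[Theorem 1]{Ras}. Choosing such an $n$ with $n\equiv1\pmod4$, we conclude by Theorem \ref{main2}.
\end{proof}

\end{document}
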